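# Asymptotically sharp thresholds for conservative dilations of multiparametric systems and unitary dilations of commuting operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalyuzhniy characterized the dissipative $N$-parametric systems that have a conservative dilation, and showed that for $N\ge3$ not all do. We find the asymptotically exact margin of dissipativity that guarantees a dilation. A system whose pencil has norm at most $\sqrt{2N-1}/N$ on the torus always has one, while no bound above $\sqrt{2/N}$ suffices. We also prove a nonlinear version: any $N$ commuting operators of norm at most $(N/2+\log(N/2))^{-1/2}$ have a commuting unitary dilation. In both problems the previous sufficient bound was $(N-1)^{-1/2}$. We improve it for every $N\geq3$ and close the asymptotic gap of a factor $\sqrt2$.

## 1. Introduction

All Hilbert spaces are complex and separable, and $N\ge2$. Integrals over tori are taken with respect to normalized Haar measure.

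### 1.1. The problem

An $N$-parametric system [K1, K2] is given by bounded operators
$$
G_k=\begin{pmatrix}A_k&B_k\\ C_k&D_k\end{pmatrix}:\mathcal X\oplus\mathcal N^-\to\mathcal X\oplus\mathcal N^+,\qquad k=1,\dots,N.
$$
Write $zG=\sum_k z_kG_k$, and likewise for other tuples. The system is *dissipative* if $\zeta G$ is a contraction for all $\zeta\in\mathbb T^N$, and *conservative* if $\zeta G$ is unitary for all such $\zeta$. Its transfer function is $zD+zC(I-zA)^{-1}zB$.

A system $\widetilde G$ with state space $\widetilde{\mathcal X}\supseteq\mathcal X$ and the same $D$ is a *dilation* of $G$ if, for all $\zeta\in\mathbb T^N$ and $n\ge0$,
$$
\begin{aligned}
(\zeta A)^n&=P_{\mathcal X}(\zeta\widetilde A)^n|_{\mathcal X},&
(\zeta A)^n\zeta B&=P_{\mathcal X}(\zeta\widetilde A)^n\zeta\widetilde B,\\
\zeta C(\zeta A)^n&=\zeta\widetilde C(\zeta\widetilde A)^n|_{\mathcal X},&
\zeta C(\zeta A)^n\zeta B&=\zeta\widetilde C(\zeta\widetilde A)^n\zeta\widetilde B.
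\end{aligned}
$$

The main theorem of [K2] says that a dissipative system has a conservative dilation if and only if $z\mapsto zG$ belongs to the Schur–Agler class. This condition involves all tuples of commuting contractions, whereas dissipativity involves only points of the torus. We ask how much dissipativity forces a dilation. Put
$$
\|G\|_{\min}=\max_{\zeta\in\mathbb T^N}\|\zeta G\|,
$$
and define two constants.

* $\alpha_N$ is the least $c\ge1$ such that every $N$-parametric system with $\|G\|_{\min}\le1/c$ has a conservative dilation.
* $\Lambda_N$ is the least $c\ge1$ such that every commuting $N$-tuple $T$ with $\|T_k\|\le 1/c$ for all $k$ has a unitary dilation.

A *unitary dilation* of a commuting tuple $T$ on $H$ is a tuple $V$ of commuting unitaries on a larger space with $T^\nu=P_HV^\nu|_H$ for all $\nu\in\mathbb Z_+^N$.

As recalled in Section 2, $\alpha_N$ equals Paulsen's constant $\alpha(\ell^1_N)$. This is the completely bounded norm of the identity from the minimal to the maximal operator space structure on $\ell^1_N$.

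### 1.2. Previously known results

Andô's theorem [An] gives $\alpha_2=\Lambda_2=1$. For $N\ge3$, Parrott [Pr] showed that $\Lambda_N>1$, and [K2] gives dissipative systems with no conservative dilation. The best general estimates I know of are
$$
\sqrt{N/2}\ \le\ \alpha_N\ \le\ \Lambda_N\ \le\ \sqrt{N-1}. \tag{1}
$$

The bounds on $\alpha(\ell_N^1)$ are classical in operator space theory; see Paulsen [P1, P2] and [Pi1, Chapter 3]. The lower bound comes from anticommuting unitaries.

Brehmer's theorem [B] gives a unitary dilation whenever $\sum_k\|T_k\|^2\le1$, so $\Lambda_N\le\sqrt N$. The bound $\sqrt{N-1}$ is due to Knese [Kn]. He states it for scalar functions, but his argument rests on a dilation theorem of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman [GKVW], and it applies to $\Lambda_N$.

A related quantity is the universal commuting dilation constant $C_N$, for which see Thompson [T]. It concerns first-order dilations of noncommuting tuples. Since $C_N\ge\sqrt N$, upper bounds for it do not improve (1).

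### 1.3. New results

**Theorem 1.** *Define $s_2=1$ and $s_{n+1}=s_n+\frac1{4s_n}$. Then*
$$
\alpha_N\le\min\Big\{\frac N{\sqrt{2N-1}},\ s_N\Big\}.
$$
*In particular, every system with $\|G\|_{\min}\le\sqrt{2N-1}/N$ has a conservative dilation, and*
$$
\frac N2\le\alpha_N^2\le\frac N2+\frac13 .
$$
*For three parameters, the lower bound in (1) is not the true value:*
$$
\sqrt{3/2}<\alpha_3\le 5/4 .
$$

**Theorem 2.** *Let $\delta>0$, let $T_1,\dots,T_N$ be commuting operators of norm at most $\delta$, and put*
$$
\sigma=1+\frac1{2\delta^2}\sum_{k=3}^N\|T_k\|^2 .
$$
*If $\delta^2(\sigma+\log\sigma)\le1$, then $T$ has a unitary dilation. In particular,*
$$
\frac N2\le\Lambda_N^2\le\frac N2+\log\frac N2 .
$$

Thus **both $\alpha_N$ and $\Lambda_N$ equal $\sqrt{N/2}+o(1)$**. Since $\log x<x-1$ for $x>1$, the upper bound in (1) is improved for every $N\ge3$.

| $N$ | lower bound in (1) | new upper bound for $\alpha_N$ | new upper bound for $\Lambda_N$ | upper bound in (1) |
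|---|---|---|---|---|
| 3 | 1.224 | 1.250 | 1.381 | 1.415 |
| 4 | 1.414 | 1.450 | 1.642 | 1.733 |
| 10 | 2.236 | 2.285 | 2.571 | 3.000 |
| 100 | 7.071 | 7.089 | 7.343 | 9.950 |

Theorem 2 has two further consequences. The first extends the threshold from linear pencils to all contractive holomorphic functions.

**Corollary 3.** *Let $r=(N/2+\log(N/2))^{-1/2}$. If $\theta$ is a contractive operator-valued holomorphic function on $\mathbb D^N$ with $\theta(0)=0$, then $\theta(rz)$ is the transfer function of a conservative system. This statement is false for every $r\in(\sqrt{2/N},1]$.*

The second shows that, for operators of small norm, the correct constant in Brehmer's condition is $2$.

**Corollary 4.** *For every $c<2$ there is $\delta>0$, independent of $N$, such that every commuting tuple with $\max_k\|T_k\|\le\delta$ and $\sum_k\|T_k\|^2\le c$ has a unitary dilation. This is false for every $c>2$.*

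The main new tool is Lemma 6. It converts a loss in von Neumann's inequality into a small loss of radius, so that the inequality keeps the constant $1$. The exact values of $\alpha_N$ and $\Lambda_N$ for a fixed $N\ge3$ are not determined here.

## 2. Quoted results and a standard reduction

Let $S_N^0$ be the class of operator-valued holomorphic functions $\theta(z)=\sum_\nu\theta_\nu z^\nu$ on $\mathbb D^N$ such that $\theta(0)=0$ and
$$
\Big\|\sum_\nu\theta_\nu\otimes(\rho T)^\nu\Big\|\le1
$$
for all tuples $T$ of commuting contractions and all $0<\rho<1$. Write $\|f\|_\infty$ for the supremum norm on the polydisc. We use four published results.

* **Dilation criterion** [K2, Section 4]. A dissipative system $G$ has a conservative dilation if and only if $z\mapsto zG$ belongs to $S_N^0$.
* **Realization theorem** [K1]; see also [K2, Section 1]. The transfer functions of conservative $N$-parametric systems are exactly the functions in $S_N^0$.
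* **Arveson's theorem** [Ar]; see also [Pi2, Chapter 4]. A commuting tuple $T$ has a unitary dilation if and only if $\|f(T)\|\le\|f\|_\infty$ for all polynomials $f$ with square matrix coefficients.
* **Andô's theorem** [An]. Every pair of commuting contractions has a unitary dilation.

Put
$$
\|G\|_{\max}=\sup_U\Big\|\sum_kG_k\otimes U_k\Big\|,
$$
where $U$ ranges over all $N$-tuples of unitaries, not necessarily commuting. The next lemma collects known facts.

**Lemma 5.** *A dissipative system has a conservative dilation if and only if $\|G\|_{\max}\le1$. Moreover,*
$$
\alpha_N=\sup_{G\ne0}\frac{\|G\|_{\max}}{\|G\|_{\min}}, \tag{2}
$$
*where it suffices to take tuples of square matrices, and $\sqrt{N/2}\le\alpha_N\le\Lambda_N$.*

*Proof.* Every contraction on $H$ is the upper left corner of a unitary on $H\oplus H$. Hence $\|\sum G_k\otimes T_k\|\le\|G\|_{\max}$ for all contractions $T_k$. Conversely, given unitaries $U_k$, Parrott's contractions
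$$
T_k=\begin{pmatrix}0&0\\U_k&0\end{pmatrix} \tag{3}
$$
satisfy $T_jT_k=0$ for all $j,k$, and $\|\sum G_k\otimes T_k\|=\|\sum G_k\otimes U_k\|$. So $zG$ belongs to $S_N^0$ exactly when $\|G\|_{\max}\le1$.

The dilation criterion now gives the first assertion, and (2) follows by scaling. Compressing to finite-dimensional subspaces and padding with zeros reduces (2) to square matrices.

For the tuple (3), $T/\Lambda_N$ has a unitary dilation. Therefore $\|\sum G_k\otimes T_k\|\le\Lambda_N\|G\|_{\min}$, and $\alpha_N\le\Lambda_N$.

If the $G_k$ are unitary matrices, then each $G_k\otimes\overline{G_k}$ fixes the vector $\sum_i e_i\otimes e_i$. Hence
$$
\|G\|_{\max}=N\quad\text{for every tuple of unitary matrices.} \tag{4}
$$
If these matrices are also self-adjoint and pairwise anticommuting, then $(\zeta G)^*\zeta G+\zeta G(\zeta G)^*=2N I$. So $\|G\|_{\min}\le\sqrt{2N}$, and $\alpha_N\ge\sqrt{N/2}$. ∎

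## 3. Adjoining one commuting operator

Define $a_j$ and $\lambda$ by
$$
(1-z)^{-1/2}=\sum_{j\ge0}a_jz^j,\qquad a_j=4^{-j}\binom{2j}j,
$$
$$
\lambda(x)=\sum_{j\ge1}a_j^2x^{j-1}=\frac14+\frac9{64}x+\frac{25}{256}x^2+\cdots\qquad(0\le x<1).
$$

Substituting operators one at a time, by means of a factorization of the Cauchy kernel, is a method used by Daher and Pisier [Pi2, Chapter 4] and by Hartz [H]. The square-root factorization goes back to Landau. Used directly, this method gives von Neumann's inequality with a constant larger than $1$, which does not yield a dilation. We remove the constant by using a family of equivalent inner products, and choosing one of them according to the vector being tested.

Operators on $H$ act diagonally on $H^d$.

**Lemma 6.** *Let $T\in B(H)$ with $\|T\|<1$. Let $\varepsilon\ge0$ and $m\ge1$ satisfy*
$$
\sum_{j\ge1}a_j^2\|T^j\|^2\le\varepsilon,\qquad \frac1m+m\varepsilon\le1 .
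$$
*Let $F(\zeta)=\sum_jF_j\zeta^j$ be a polynomial whose coefficients are $d\times d$ matrices of operators commuting with $T$. Suppose that*
$$
\|W^{1/2}F(\zeta)W^{-1/2}\|\le1 \tag{5}
$$
*for all $\zeta\in\mathbb T$ and all $W\in B(H)$ with $m^{-1}I\le W\le mI$. Then $F(T):=\sum_jF_jT^j$ is a contraction on $H^d$.*

*Proof.* **Step 1: a family of quadratic forms.** For $\zeta\in\mathbb T$ put
$$
K(\zeta)=\sum_{j\ge0}a_j\bar\zeta^{\,j}T^j.
$$
The series converges absolutely and uniformly, and $K(\zeta)^2=\sum_{j\ge0}\bar\zeta^{\,j}T^j$. For an $H$-valued polynomial $p(\zeta)=\sum_j\zeta^jp_j$, define
$$
E(p)=\sum_jT^jp_j=\int_{\mathbb T}K(\zeta)^2p(\zeta). \tag{6}
$$
Fix $W$ with $m^{-1}I\le W\le mI$, and set
$$
\|p\|_W^2=\int_{\mathbb T}\|W^{1/2}K(\zeta)p(\zeta)\|^2,\qquad
q_W(h)=\inf\{\|p\|_W^2:E(p)=h\}.
$$

Complete the polynomials in the Hilbertian norm $\|\cdot\|_W$. Let $\Pi$ be the orthogonal projection onto $(\ker E)^\perp$ in the completion. Let $\iota$ be the bounded map sending $h\in H$ to the constant polynomial $h$. Since $E(\iota h)=h$, we have $q_W(h)=\|\Pi\iota h\|_W^2$. Thus
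$$
q_W(h)=\langle Q_Wh,h\rangle
$$
for the bounded positive operator $Q_W=\iota^*\Pi\iota$.

**Step 2: two estimates.** Let $e\in H$ be a unit vector. Taking $p=\iota e$ and using Parseval's identity gives
$$
q_W(e)\le\sum_{j\ge0}a_j^2\|W^{1/2}T^je\|^2\le\langle We,e\rangle+m\varepsilon. \tag{7}
$$
If $p$ is any polynomial with $E(p)=e$, then (6) gives
$$
1=\int_{\mathbb T}\big\langle W^{1/2}K(\zeta)p(\zeta),\,W^{-1/2}K(\zeta)^*e\big\rangle .
$$
By Cauchy–Schwarz and Parseval,
$$
1\le\|p\|_W^2\sum_{j\ge0}a_j^2\|W^{-1/2}T^{*j}e\|^2
\le\|p\|_W^2\big(\langle W^{-1}e,e\rangle+m\varepsilon\big).
$$
Taking the infimum over $p$, we obtain
$$
q_W(e)\ge\big(\langle W^{-1}e,e\rangle+m\varepsilon\big)^{-1}. \tag{8}
$$

**Step 3: $F(T)$ is contractive for each form.** Let $h=(h_1,\dots,h_d)\in H^d$ and $g=F(T)h$. Let $p=(p^{(1)},\dots,p^{(d)})$ be a column of polynomials with $E(p^{(i)})=h_i$.

The entries of each $F_j$ commute with $T$. Therefore $E((Fp)^{(i)})=g_i$ and $K(\zeta)F(\zeta)=F(\zeta)K(\zeta)$. By (5),
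$$
\sum_i\|(Fp)^{(i)}\|_W^2=\int\|W^{1/2}FKp\|^2\le\int\|W^{1/2}Kp\|^2=\sum_i\|p^{(i)}\|_W^2 .
$$
Taking the infimum over $p$ gives
$$
\sum_iq_W(g_i)\le\sum_iq_W(h_i). \tag{9}
$$

**Step 4: the choice of $W$.** Keep $h$ and $g$ fixed, and consider the finite-rank self-adjoint operator
$$
R=\sum_i\langle\,\cdot\,,g_i\rangle g_i-\sum_i\langle\,\cdot\,,h_i\rangle h_i
$$
on $H$. It does not depend on $W$. Inequality (9) says that $\operatorname{tr}(RQ_W)\le0$ for every permitted $W$.

Let $P$ be the spectral projection of $R$ for $(0,\infty)$, and choose
$$
W=mP+m^{-1}(I-P).
$$
Write $R=\sum_l\mu_l\langle\,\cdot\,,e_l\rangle e_l$ with orthonormal $e_l$ and nonzero real $\mu_l$.

* If $\mu_l<0$, then (7) gives $q_W(e_l)\le m^{-1}+m\varepsilon\le1$.
* If $\mu_l>0$, then (8) gives $q_W(e_l)\ge(m^{-1}+m\varepsilon)^{-1}\ge1$.

In both cases $\mu_l\le\mu_lq_W(e_l)$. Consequently
$$
\|g\|^2-\|h\|^2=\sum_l\mu_l\le\sum_l\mu_lq_W(e_l)=\operatorname{tr}(RQ_W)\le0 .
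$$
Thus $\|F(T)h\|\le\|h\|$. ∎

Call $(r_1,\dots,r_n)$ *admissible* if $\|f(T)\|\le\|f\|_\infty$ for every square matrix polynomial $f$ and every commuting $n$-tuple $T$ with $\|T_k\|\le r_k$. Call it *square-zero admissible* if this holds for those tuples that also satisfy $T_k^2=0$ for all $k$.

**Proposition 7.** *Suppose that $s>0$ and that $(b_1/s,\dots,b_n/s)$ is admissible. If $0\le b<t$ and*
$$
t\ge s+\frac{b^2}s\,\lambda\Big(\frac{b^2}{t^2}\Big), \tag{10}
$$
*then $(b_1/t,\dots,b_n/t,b/t)$ is admissible. The same statement holds for square-zero admissibility, with $\lambda$ replaced by the constant $1/4$.*

*Proof.* Let $T_1,\dots,T_n,T$ commute, with $\|T_k\|\le b_k/t$ and $\|T\|\le b/t$. Put
$$
m=\frac ts,\qquad\varepsilon=\frac{b^2}{t^2}\,\lambda\Big(\frac{b^2}{t^2}\Big).
$$
Then $\sum_{j\ge1}a_j^2\|T^j\|^2\le\varepsilon$. Inequality (10) gives $m\ge1$ and $m^{-1}+m\varepsilon\le1$.

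Let $f$ be a square matrix polynomial in $n+1$ variables with $\|f\|_\infty\le1$. Put $F(\zeta)=f(T_1,\dots,T_n,\zeta)$. If $m^{-1}I\le W\le mI$, the operators $S_k=W^{1/2}T_kW^{-1/2}$ commute and satisfy $\|S_k\|\le m\|T_k\|\le b_k/s$. By admissibility,
$$
\|W^{1/2}F(\zeta)W^{-1/2}\|=\|f(S_1,\dots,S_n,\zeta)\|\le1\qquad(\zeta\in\mathbb T).
$$
Lemma 6 gives $\|f(T_1,\dots,T_n,T)\|\le1$.

In the square-zero case we also have $S_k^2=0$. Since $T^2=0$, we may take $\varepsilon=b^2/(4t^2)$, and the same argument applies. ∎

## 4. Proof of Theorem 2 and its corollaries

Put $y(\sigma)=\sigma+\log\sigma$. The next lemma solves the recursion (10).

**Lemma 8.** *Let $\sigma\ge1$ and $0\le h\le1$. Put $s=\sqrt{y(\sigma)}$ and $t=\sqrt{y(\sigma+h/2)}$. Then $h<t^2$ and*
$$
t\ge s+\frac hs\,\lambda\Big(\frac h{t^2}\Big).
$$

*Proof.* We may assume $h>0$. Since $y$ is concave and positive on $[1,\infty)$, and $\log(3/2)>0.4$,
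$$
t^2\ge h\,y(\sigma+\tfrac12)\ge h(\sigma+0.9).
$$
Thus $x:=h/t^2\le1/(\sigma+0.9)<0.53$.

The sequence $a_j$ decreases, with $a_3^2/a_2^2=25/36<0.7$ and $a_4^2/a_2^2=(35/48)^2<0.54$. Hence
$$
\lambda(x)-\frac14\le\frac{9x}{64}\Big(1+0.7x+\frac{0.54x^2}{1-x}\Big).
$$
For $0\le x\le0.53$ we have $(1-0.8x)/(1-x)\le1.25$, so
$$
(1-0.8x)\Big(1+0.7x+\frac{0.54x^2}{1-x}\Big)\le1-0.1x+0.115x^2\le1 .
$$
It follows that
$$
\lambda(x)-\frac14\le\frac9{64}\cdot\frac x{1-0.8x}\le\frac9{64(\sigma+0.1)}.
$$
In particular $\lambda(x)<0.378$ and $\lambda(x)^2<0.143$. Using $s^2\ge\sigma$ and $h\le1$, we get
$$
\begin{aligned}
\Big(s+\frac{h\lambda(x)}s\Big)^2-s^2-\frac h2
&\le h\Big(\frac9{32(\sigma+0.1)}+\frac{0.143}\sigma\Big)\\
&\le\frac h{\sigma+1/4}\cdot\frac54\Big(\frac9{35.2}+0.143\Big)\\
&\le\frac h{2\sigma+1/2}.
\end{aligned}
$$
The second inequality holds because $(\sigma+\frac14)/(\sigma+0.1)$ and $(\sigma+\frac14)/\sigma$ decrease in $\sigma$. The third holds because $9/35.2+0.143<0.4$.

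On the other hand, $\log(1+u)\ge2u/(2+u)$ for $u\ge0$. Therefore
$$
t^2-s^2-\frac h2=\log\Big(1+\frac h{2\sigma}\Big)\ge\frac h{2\sigma+h/2}\ge\frac h{2\sigma+1/2}.
$$
Comparing the last two displays proves the lemma. ∎

**Proof of Theorem 2.** Put $b_1=b_2=1$, and put $b_k=\|T_k\|/\delta\le1$ for $k\ge3$. Let
$$
\sigma_n=1+\frac12\sum_{k=3}^nb_k^2,
$$
so that $\sigma_N=\sigma$.

We claim that $(b_1,\dots,b_n)/\sqrt{y(\sigma_n)}$ is admissible for $2\le n\le N$. For $n=2$ this is Andô's theorem. The step from $n$ to $n+1$ follows from Proposition 7 and Lemma 8, applied with $\sigma_n$ and $h=b_{n+1}^2$.

By hypothesis, $\|T_k\|\le\delta b_k\le b_k/\sqrt{y(\sigma)}$ for every $k$. Arveson's theorem now gives a unitary dilation of $T$.

We always have $\sigma\le N/2$, so the hypothesis holds when $\delta^2y(N/2)\le1$. This proves $\Lambda_N^2\le y(N/2)$. The lower bound is in Lemma 5. ∎

**Proof of Corollary 3.** Let $T$ be a tuple of commuting contractions. By Theorem 2, $rT$ has a unitary dilation $V$. For $0<\rho<1$, the operator $\theta(\rho rT)$ is a compression of $\theta(\rho V)$, and $\theta(\rho V)$ is a contraction by the spectral theorem. Thus $\theta(rz)$ belongs to $S_N^0$, and the realization theorem applies.

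Now let $r>\sqrt{2/N}$. Take $\theta(z)=zG/\sqrt{2N}$, where the $G_k$ are anticommuting self-adjoint unitary matrices. This function is contractive on $\mathbb D^N$. By (4), $\|rG/\sqrt{2N}\|_{\max}>1$, so $\theta(rz)$ does not belong to $S_N^0$. ∎

**Proof of Corollary 4.** Under the stated hypotheses with $c<2$,
$$
\delta^2(\sigma+\log\sigma)\le\frac c2+\delta^2+\delta^2\log(1+\delta^{-2}).
$$
The right side is at most $1$ for small $\delta$, so Theorem 2 applies.

If $c>2$, the inequality $\Lambda_N\ge\sqrt{N/2}$ gives, for every $N$, a commuting tuple with $\|T_k\|\le\sqrt{c/N}$ and no unitary dilation. These norms tend to $0$ as $N\to\infty$, so no $\delta$ works. ∎

## 5. Proof of Theorem 1

### 5.1. The bound $\alpha_N\le s_N$

Start from Andô's theorem and apply the square-zero case of Proposition 7 repeatedly, with $b=1$, $s=s_n$ and $t=s_{n+1}$. This shows that the $N$-tuple $(1/s_N,\dots,1/s_N)$ is square-zero admissible.

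Apply this to $f(z)=zG$ and to the operators (3) divided by $s_N$. We obtain $\|G\|_{\max}\le s_N\|G\|_{\min}$ for every tuple of square matrices. By (2), $\alpha_N\le s_N$. In particular, $\alpha_3\le5/4$.

### 5.2. The bound $\alpha_N\le N/\sqrt{2N-1}$

We use a fourth-moment identity. Fourth moments play a similar role in Haagerup and Musat's work on noncommutative Khintchine inequalities [HM].

Let $U_1,\dots,U_N$ be unitaries, and put $Y(\zeta)=\sum_k\bar\zeta_kU_k$. Then $\int Y^*Y=NI$, and
$$
\int_{\mathbb T^N}\zeta_k\,YY^*Y=\sum_{i,j,l}\Big(\int_{\mathbb T^N}\zeta_k\bar\zeta_i\zeta_j\bar\zeta_l\Big)U_iU_j^*U_l .
$$
The scalar integral equals $1$ if $i=k$ and $j=l$, or if $l=k$ and $i=j$. Otherwise it vanishes. There are $2N-1$ such triples $(i,j,l)$, and for each of them $U_iU_j^*U_l=U_k$. Therefore
$$
\int\zeta_k\,YY^*Y=(2N-1)U_k. \tag{11}
$$
Multiplying on the right by $U_k^*$ and summing over $k$ gives
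$$
\int(YY^*)^2=N(2N-1)I.
$$
By (11),
$$
(2N-1)\sum_kG_k\otimes U_k=\int(I\otimes YY^*)(\zeta G\otimes I)(I\otimes Y).
$$
For unit vectors $\xi$ and $\eta$, Cauchy–Schwarz now yields
$$
\begin{aligned}
(2N-1)\Big|\Big\langle\sum_k(G_k\otimes U_k)\xi,\eta\Big\rangle\Big|
&\le\|G\|_{\min}\Big(\int\|(I\otimes Y)\xi\|^2\Big)^{1/2}\Big(\int\|(I\otimes YY^*)\eta\|^2\Big)^{1/2}\\
&=N\sqrt{2N-1}\,\|G\|_{\min}.
\end{aligned}
$$
Thus $\alpha_N\le N/\sqrt{2N-1}$. Finally, for $N\ge2$,
$$
\frac{N^2}{2N-1}=\frac N2+\frac N{4N-2}\le\frac N2+\frac13 .
$$

### 5.3. The strict inequality $\alpha_3>\sqrt{3/2}$

By (2) and (4), it suffices to find three unitary matrices with $\|G\|_{\min}<\sqrt6$. We use unitaries that commute up to a scalar, as Gerhold and Shalit [GS] did for the constant $C_2$.

Let $\omega=e^{8\pi i/9}$, a primitive ninth root of unity. On $\mathbb C^9$, with indices modulo $9$, define
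$$
ue_j=\omega^je_j,\qquad ve_j=e_{j+1}.
$$
Take $G=(I,u,v)$. For $z,w\in\mathbb T$ put
$$
M_{z,w}=I+zu+wv,\qquad\chi_{z,w}(x)=\det(xI-M_{z,w}^*M_{z,w}).
$$

**Dependence on $z$ and $w$.** The following is the standard argument for Chambers' relation. The coefficient of $x^{9-j}$ in $\chi_{z,w}$ is a Laurent polynomial whose exponents in each of $z,w$ lie between $-j$ and $j$. Conjugating by $u$ and $v$ shows that it is invariant under $z\mapsto\omega z$ and under $w\mapsto\omega w$. It is therefore constant when $j<9$.

Since $\det M_{z,w}=1+z^9+w^9$, it follows that for real $x$,
$$
\chi_{z,w}(x)=\chi_{-1,1}(x)+1-|1+z^9+w^9|^2\ge\chi_{-1,1}(x)-8. \tag{12}
$$

**The point $(z,w)=(-1,1)$.** Put $M=I-u+v$ and
$$
J=\begin{pmatrix}0&M^*\\M&0\end{pmatrix}.
$$
Then $\det(\sqrt6\,I-J)=\chi_{-1,1}(6)$. The diagonal entry of $M$ with index $0$ vanishes. So, after a permutation of the basis, $J$ is an $18\times18$ tridiagonal matrix with zero diagonal. The squared moduli of its successive off-diagonal entries are
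$$
1,d_1,1,d_2,\dots,1,d_8,1,\qquad d_j=|1-\omega^j|^2=d_{9-j}.
$$

Let $\Delta_n$ be the leading principal minors of $\sqrt6\,I-J$ in this basis. Put $p_j=\Delta_{2j}$ and $q_j=\Delta_{2j+1}/\sqrt6$. The usual three-term recursion reads
$$
p_0=q_0=1,\qquad p_j=6q_{j-1}-p_{j-1},\qquad q_j=p_j-d_jq_{j-1}.
$$
Let $c=2\cos(\pi/9)=1.879385\ldots$, which satisfies $c^3=3c+1$. The recursion gives:

| $j$ | $d_j$ | $p_j$ | $q_j$ |
|---|---|---|---|
| 1 | $2+c$ | $5$ | $3-c=1.120\ldots$ |
| 2 | $4-c^2$ | $13-6c=1.723\ldots$ | $3c^2-5c=1.199\ldots$ |
| 3 | $3$ | $18c^2-24c-13=5.472\ldots$ | $9c^2-9c-13=1.874\ldots$ |
| 4 | $c^2-c$ | $36c^2-30c-65=5.773\ldots$ | $13c^2+2c-47=2.675\ldots$ |

Thus the leading $9\times9$ block of $\sqrt6\,I-J$ is positive definite. By the symmetry $d_j=d_{9-j}$, so is the trailing block. The two blocks are joined by one pair of entries of modulus $1$. Hence
$$
\chi_{-1,1}(6)=\Delta_9^2-\Delta_8^2=6q_4^2-p_4^2>6(2.67)^2-(5.78)^2>9 .
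$$

The joining entries form a Hermitian perturbation with exactly one negative eigenvalue. So $\sqrt6\,I-J$ has at most one nonpositive eigenvalue. Its determinant is positive, so it is positive definite.

All roots of $\chi_{-1,1}$ are therefore less than $6$, and $\chi_{-1,1}(x)>9$ for $x\ge6$. By (12), no $\chi_{z,w}$ has a root in $[6,\infty)$. Compactness of $\mathbb T^2$ gives $\|G\|_{\min}<\sqrt6$, and so $\alpha_3>3/\sqrt6=\sqrt{3/2}$. This completes the proof of Theorem 1. ∎

## References

[An] T. Andô, *On a pair of commutative contractions*, Acta Sci. Math. (Szeged) 24 (1963), 88–90.

[Ar] W. Arveson, *Subalgebras of C\*-algebras II*, Acta Math. 128 (1972), 271–308.

[B] S. Brehmer, *Über vertauschbare Kontraktionen des Hilbertschen Raumes*, Acta Sci. Math. (Szeged) 22 (1961), 106–111.

[GKVW] A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov and H. J. Woerdeman, *Classes of tuples of commuting contractions satisfying the multivariable von Neumann inequality*, J. Funct. Anal. 256 (2009), 3035–3054.

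[GS] M. Gerhold and O. M. Shalit, *Dilations of q-commuting unitaries*, Int. Math. Res. Not. (2022), 63–88.

[H] M. Hartz, *On von Neumann's inequality on the polydisc*, arXiv:2311.14548.

[HM] U. Haagerup and M. Musat, *On the best constants in noncommutative Khintchine-type inequalities*, J. Funct. Anal. 250 (2007), 588–624.

[K1] D. S. Kalyuzhniy, *Multiparametric dissipative linear stationary dynamical scattering systems: discrete case*, J. Operator Theory 43 (2000), 427–460; arXiv:math/9804130.

[K2] D. S. Kalyuzhniy, *Multiparametric dissipative linear stationary dynamical scattering systems: discrete case, II: Existence of conservative dilations*, Integral Equations Operator Theory 36 (2000), 107–120; arXiv:math/9810119.

[Kn] G. Knese, *Three radii associated to Schur functions on the polydisk*, arXiv:2410.21693.

[P1] V. I. Paulsen, *Representations of function algebras, abstract operator spaces, and Banach space geometry*, J. Funct. Anal. 109 (1992), 113–129.

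[P2] V. I. Paulsen, *The maximal operator space of a normed space*, Proc. Edinburgh Math. Soc. 39 (1996), 309–323.

[Pi1] G. Pisier, *Introduction to Operator Space Theory*, Cambridge University Press, 2003.

[Pi2] G. Pisier, *Similarity Problems and Completely Bounded Maps*, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.

[Pr] S. Parrott, *Unitary dilations for commuting contractions*, Pacific J. Math. 34 (1970), 481–490.

[T] I. Thompson, *On the universal commuting dilation constant*, arXiv:2606.12506.
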